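\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Deterministic Strategy Synthesis for Flat PCTL}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Logic and verification}
\keywords{Markov decision processes, PCTL, synthesis, deterministic strategies}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\FF}{\operatorname{F}}
\newcommand{\XX}{\operatorname{X}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\WW}{\operatorname{W}}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\HD}{\mathsf{HD}}
\newcommand{\FD}{\mathsf{FD}}
\newcommand{\RE}{\mathsf{RE}}
\newcommand{\half}{\tfrac12}

\begin{document}
\maketitle

\begin{abstract}
We study the synthesis of deterministic strategies in Markov decision processes (MDPs) for PCTL formulae without nested probabilistic operators. We show that it is undecidable whether a finite-memory deterministic strategy can reach a target with probability exactly $\half$. Multi-objective reachability is therefore undecidable for these strategies with only two objectives. For deterministic strategies with arbitrary memory, the problem is undecidable once four further targets must have positive probability, even if the MDP only uses fair coins and fair three-sided dice. With fair coins alone, finite memory always suffices, and synthesis is decidable for positive Boolean combinations of non-strict linear inequalities between probabilities, also in conjunction with a global window formula.
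\end{abstract}

\section{Introduction}

A controller for an MDP $\M$ is a strategy $\sigma$, and it meets a specification $\Phi$ if the induced Markov chain $\M[\sigma]$ satisfies $\Phi$. The synthesis problem asks whether such a strategy exists. We study it for \emph{deterministic} strategies and \emph{flat} formulae, in which probabilistic operators are not nested. For instance,
$\PP(\FF\mathsf{Good})\geq 0.9\wedge\PP(\FF\mathsf{Costly})\leq 0.2$
is a multi-objective query, and $\PP(\FF\mathsf{Left})=\PP(\FF\mathsf{Right})$ asks that the controller favour neither of two outcomes. A single inequality is a classical optimisation problem. The simplest formula beyond it is
\[\PP(\FF a)=\half .\]

When strategies may randomise, flat formulae can be solved by linear programming~\cite{EKVY08}. A deterministic controller has no coin of its own, and can only make its decisions depend on the outcomes that it has observed. For such strategies, PCTL synthesis is highly undecidable~\cite{BBFK06}. That proof nests probabilistic operators, in order to perform a new test after every history. Bordais, Busatto-Gaston, Guha and Raskin~\cite{BBGR22} recovered decidability by bounding the horizon of these tests. They introduced $L$-PCTL, which can compare probabilities, and solved deterministic synthesis for its \emph{global window} formulae $\AG\Theta$, where $\Theta$ only looks a bounded number of steps ahead.

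We consider the opposite restriction: the horizon is unbounded, but probabilities are only tested once, in the initial state. It turns out that one test is enough for undecidability, and that the border depends on the arithmetic of the transition probabilities.

\subparagraph*{{\bf Main technical contributions}}
We write $\HD$ for the deterministic strategies and $\FD$ for those with finite memory. Our results are collected in Table~\ref{tbl:results}.

First, $\FD$ synthesis is undecidable for the fixed formula $\PP(\FF a)=\half$ (Theorem~\ref{thm:half}). This formula is a conjunction of two inequalities, and with one inequality the problem is in polynomial time. Second, $\HD$ synthesis is undecidable for a fixed flat formula made of this equality and four constraints $\PP(\FF h_i)>0$ (Theorem~\ref{thm:HD}). Both proofs split a simulation of a counter machine over four branches of the MDP. The branches cannot observe each other, but their contributions to $\PP(\FF a)$ must cancel. By looking at the powers of $2$ and $3$ in the denominators, we show that they must cancel term by term. One equality thus performs unboundedly many exact tests.

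Third, we consider \emph{fair} MDPs, whose random transitions all roll the same fair die. On these MDPs finite memory suffices for $\Psi\wedge\AG\Theta$, for every flat $\Psi$ and every window formula $\Theta$, and synthesis is decidable when $\Psi$ has no strict inequality (Theorem~\ref{thm:fair}). On fair MDPs this extends the decidability result of~\cite{BBGR22} to quantitative properties of unbounded horizon. The proof shows that the obligations which groups of histories can jointly fulfil form a finitely generated monoid.

The border is sharp in terms of the \emph{granularity} of the MDP, that is, the largest denominator of a transition probability. For flat non-strict formulae, $\FD$ synthesis is decidable for granularity $2$ and undecidable for granularity $3$ (Theorem~\ref{thm:three}). The cases that we leave open are discussed in Remark~\ref{rem:open}.

\begin{table}[t]
\caption{Deterministic synthesis for flat $L$-PCTL formulae. Granularity $2$ is the case of fair coins.}
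\label{tbl:results}
\centering
\begin{tabular}{l|c|c|c}
 & fair MDPs & granularity $3$ & all MDPs\\ \hline
$\FD$, non-strict & decidable & $\RE$-complete & $\RE$-complete for $\PP(\FF a)=\half$\\
 & Thm.~\ref{thm:fair} & Thm.~\ref{thm:three} & Thm.~\ref{thm:half}\\ \hline
$\HD$, non-strict & decidable & open & open\\
 & Thm.~\ref{thm:fair} & & Rem.~\ref{rem:open}\\ \hline
$\FD$ or $\HD$, all & in $\RE$ & undecidable & undecidable\\
 & Thm.~\ref{thm:fair} & Thm.~\ref{thm:HD} & Thm.~\ref{thm:HD}
\end{tabular}
\end{table}

\subparagraph*{{\bf Related work}}
The closest undecidability results need either nesting or an opponent. Nested formulae are used in~\cite{BBFK06} and, for randomised strategies, under the operator $\AG$ in~\cite{BBGR22}. Chen et al.~\cite{CFKSW13} show that multi-objective queries are undecidable for deterministic strategies in two-player stochastic games, and Winkler and Weininger~\cite{WW21} obtain this for disjunctive queries. In MDPs, Delgrange et al.~\cite{DKQR20} show that multi-objective achievability is $\mathsf{NP}$-complete for memoryless deterministic strategies, and handle a given memory bound by a product construction. Theorem~\ref{thm:half} implies that no computable memory bound makes this method complete. We know of no earlier decidability or undecidability result for these queries in MDPs under deterministic strategies with no bound on memory.

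The target discounted-sum problem~\cite{BHO15} asks whether a given rational equals $\sum_j d_j\lambda^j$ for some $d_j\in\{0,1\}$. It is open, and is a special case of $\HD$ synthesis. The stochastic variant in~\cite{BGRRV26} concerns the probability that the sum along a run hits a target, whereas we constrain an expectation. PCTL satisfiability was shown undecidable by Chodil and Ku\v{c}era~\cite{CK24,CK25}, again with nested operators.

Several of our ingredients are borrowed. Counters are stored in probabilities of the form $2^{-x}3^{-y}$ in~\cite{BBGR22}. Simulating counters by a head that shuttles between markers is classical for pebble automata~\cite{BH67}. Divisibility arguments for discounted sums appear in~\cite{BHO15}, and Lemma~\ref{lm:absorber} uses numeration in a rational base, as in~\cite{AFS08}. Lemma~\ref{lm:fg} is a variant of Gordan's lemma.

\section{Preliminaries}

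An \emph{MDP} $\M$ has a finite set $S$ of states labelled by atomic propositions, an initial state, and a non-empty finite set of actions in each state. Each action has a rational probability distribution over $S$. A \emph{deterministic strategy} $\sigma$ maps each finite path, or \emph{history}, to an action of its last state. It has \emph{finite memory} if it is computed by a finite automaton that reads the history, and is \emph{memoryless} if it only depends on the last state. The histories of positive probability are the states of a Markov chain (MC) $\M[\sigma]$. All strategies below are deterministic.

An \emph{end component} is a set of states, each with a non-empty set of actions, that is closed under these actions and strongly connected by them. Inside an end component, any of its states can be reached almost surely by a memoryless strategy~\cite{BK08}.

\begin{definition}
An action is \emph{Dirac} if it has one successor, and is a \emph{$B$-sided die} if it is uniform over $B\geq2$ distinct successors. An MDP is \emph{fair} if, for some $B$, each of its actions is Dirac or a $B$-sided die. An MDP or MC has \emph{granularity} $N$ if its transition probabilities are fractions with denominators at most $N$.
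\end{definition}

\subparagraph*{{\bf Probabilistic CTL with linear expressions}}
We use the logic $L$-PCTL of~\cite{BBGR22}:
\[
\Phi ::= p\mid\neg p\mid\Phi\wedge\Phi\mid\Phi\vee\Phi\mid\textstyle\sum_i c_i\,\PP(\varphi_i)\succcurlyeq c_0,
\qquad
\varphi ::= \XX^{k}\Phi\mid\Phi\UU^{\ell}\Phi\mid\Phi\WW^{\ell}\Phi .
\]
Here the $c_i$ are integers, ${\succcurlyeq}\in\{\geq,>\}$, $k\in\N$ and $\ell\in\N\cup\{\infty\}$. The path operators are next, until and weak until, with the indicated horizon and their usual semantics. Equalities, rational constants and $\FF\Phi=\top\UU^\infty\Phi$ are abbreviations. A formula is \emph{flat} if no $\PP$ occurs inside another, \emph{non-strict} if it does not use $>$, and a \emph{window} formula if all its horizons are finite. An MC satisfies $\AG\Theta$ if all its reachable states satisfy $\Theta$.

\subparagraph*{{\bf Synthesis problems}}
The $\HD$ (resp.\ $\FD$) \emph{synthesis problem} asks, given $\M$ and $\Phi$, whether $\M[\sigma]\models\Phi$ for some strategy (resp.\ finite-memory strategy) $\sigma$. The $\FD$ problem is in $\RE$, since we can enumerate the strategies and model check the finite MCs that they induce.

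\begin{example}\label{ex:digits}
Consider a state with two actions, each of which returns to this state with probability $\lambda$. With the remaining probability, the first goes to a sink labelled $a$ and the second to an unlabelled sink. A strategy is a sequence of digits $d_j\in\{0,1\}$, and $\PP(\FF a)=(1-\lambda)\sum_{j\geq0}d_j\lambda^j$. If $\lambda\geq\half$, every value in $[0,1]$ is obtained. For $\lambda=\half$, every rational value is obtained with finite memory. For $\lambda=\frac23$, ultimately periodic sequences give fractions with an odd denominator, so $\PP(\FF a)=\half$ requires infinite memory.
\end{example}

Simulating a biased transition with fair coins does not preserve these problems, because the strategy observes the individual tosses.

We will use one classical fact. Let $f:S\to\Q^d$ be eventually constant along every infinite path, with limit $f_\infty$. Call $\mathbb E[f_\infty]$ the \emph{value} of a strategy.

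\begin{lemma}\label{lm:hull}
The value of any strategy from a state $s$ is in the convex hull of the values of the memoryless strategies from $s$. The latter are rational and computable.
\end{lemma}
\begin{proof}
For each $y\in\mathbb R^d$, the number $y\cdot f_\infty$ is the long-run average of the reward $y\cdot f$. Its expectation is maximised by a memoryless deterministic strategy~\cite[Chapter~9]{Put94}. Hence no hyperplane separates a value from the hull. The value of a memoryless strategy is given by a rational linear system.
\end{proof}

\section{Synthesis for fair MDPs}\label{sec:fair}

In this section we prove the following.

\begin{theorem}\label{thm:fair}
Let $\M$ be a fair MDP, $\Psi$ a flat formula and $\Theta$ a window formula.
\begin{enumerate}
\item If a deterministic strategy satisfies $\Psi\wedge\AG\Theta$, then so does one with finite memory.
\item If $\Psi$ is non-strict, it is decidable whether such a strategy exists.
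\end{enumerate}
\end{theorem}

\subparagraph*{{\bf From formulae to grammars}}
We first rephrase the problem on trees in which all nodes of a given depth have the same probability.

\begin{definition}
A \emph{$B$-ary grammar} is a finite set $Q$ of symbols, each with a non-empty finite set of rules. A rule is either $q\to(q_1,\dots,q_B)$, or $q\to v$ with a \emph{payoff} $v\in\Q^d$. A \emph{derivation} from $q$ is a finite or infinite tree with root symbol $q$, obtained by applying one rule at every node. Its \emph{leaves} are the nodes with a rule $q\to v$, and its \emph{value} is the sum of $B^{-\mathrm{depth}}v$ over its leaves. A derivation is \emph{regular} if it has finitely many distinct subtrees. The grammar is \emph{stopping} if every derivation has a leaf.
\end{definition}

The \emph{mass at depth $n$} of a derivation is $\nu_n=B^{-n}\cdot\#\{\text{nodes at depth }n\}$. In a stopping grammar, K\"onig's lemma gives an $N$ such that every derivation has a leaf at depth less than $N$. Then $\nu_{n+N}\leq(1-B^{-N})\nu_n$, so that $\nu_n\to0$.

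\begin{lemma}\label{lm:grammar}
From $\M$, $\Psi$ and $\Theta$ as in Theorem~\ref{thm:fair}, one can compute finitely many \emph{instances}. Each consists of a stopping grammar, a start symbol and a system $x_j\succcurlyeq_j t_j$ $(1\leq j\leq d)$ with rational $t_j$, which is non-strict if $\Psi$ is. Moreover:
\begin{enumerate}
\item if a strategy satisfies $\Psi\wedge\AG\Theta$, then in some instance the value of a derivation from the start symbol satisfies the system;
\item if in some instance this holds for a regular derivation, then a finite-memory strategy satisfies $\Psi\wedge\AG\Theta$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:fair}. It removes $\Theta$ with the fixed point of~\cite{BBGR22}, and then eliminates Dirac actions and end components.

\subparagraph*{{\bf The monoid of feasible contracts}}
Fix a stopping grammar, a symbol $q_0$ and $t\in\Q^d$. Vectors are compared componentwise. Let $V_q$ be the finite set of values of those derivations from $q$ that use one fixed rule per symbol. A grammar can be seen as an MDP, so by Lemma~\ref{lm:hull} the set $V_q$ is rational and its convex hull contains the value of every derivation from $q$. After scaling, we assume that $t$, the payoffs and the elements of all the $V_q$ are integer vectors.

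\begin{definition}
A \emph{contract} is a pair $(c,r)\in\N^Q\times\Z^d$. It is \emph{feasible} if there is a family of derivations, $c(q)$ of them from each symbol $q$, whose values sum to at least $r$.
\end{definition}

The feasible contracts form a monoid $\mathcal K$ under addition. Only the total $r$ has to be integral: the individual derivations may have irrational values.

\begin{lemma}\label{lm:fg}
The monoid $\mathcal K$ is finitely generated.
\end{lemma}
\begin{proof}
Writing $e_q$ and $e_j$ for unit vectors, let
\[\Gamma=\{(e_q,v)\mid q\in Q,\ v\in V_q\}\cup\{(0,-e_j)\mid 1\leq j\leq d\}.\]
Then $\Gamma\subseteq\mathcal K$. Since values from $q$ lie in the hull of $V_q$, every $x\in\mathcal K$ can be written $\sum_{\gamma\in\Gamma}\xi_\gamma\gamma$ with real $\xi_\gamma\geq0$. Hence $x=y+\sum_\gamma\lfloor\xi_\gamma\rfloor\gamma$, where $y$ belongs to the finite set $Y$ of integer points of $\sum_\gamma[0,1]\gamma$.

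For $y\in Y$, the set $\{n\in\N^\Gamma\mid y+\sum_\gamma n_\gamma\gamma\in\mathcal K\}$ has finitely many minimal elements by Dickson's lemma. The corresponding contracts, for all $y\in Y$, generate $\mathcal K$ together with $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:regular}
If a derivation from $q_0$ has value at least $t$, then so does a regular one.
\end{proposition}
\begin{proof}
Let $H\subseteq\mathcal K$ be a finite generating set that contains the feasible contract $(e_{q_0},t)$. Give each $h=(c,r)\in H$ a set of \emph{slots}, $c(q)$ of them with symbol $q$. Fix one derivation per slot so that together they witness the feasibility of $h$.

Consider the rules at the roots of these derivations. Let $u$ be the sum of the payoffs of the roots that are leaves, and let $c'$ count the children of the other roots by symbol. The subtrees at these children have total value at least $B(r-u)$, which is an integer vector. Thus $(c',B(r-u))$ is feasible, and we can write
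\[(c',B(r-u))=h_1+\dots+h_k\]
with $h_1,\dots,h_k\in H$, not necessarily distinct. Fix a symbol-preserving bijection from the children to the disjoint union of the slots of $h_1,\dots,h_k$.

Every slot now has a rule, and each child of this rule is assigned a slot. Unfolding these finite data gives a new, regular derivation for every slot. Let $\Delta(h)$ be $r$ minus the sum of the values of the new derivations for the slots of $h$. By construction,
\[\Delta(h)=\frac1B\sum_{i=1}^k\Delta(h_i).\]
A feasible contract with no slots has $r\leq0$, so $\Delta\leq0$ on it. Let $C\geq0$ be an upper bound on all entries of $\Delta$ on $H$. Apply the equation $n$ times, dropping the contracts without slots. Each remaining contract accounts for at least one node at depth $n$ of the new derivations for $h$. Therefore every entry of $\Delta(h)$ is at most $C$ times their total mass at depth $n$. This mass tends to $0$, so $\Delta(h)\leq0$. The case $h=(e_{q_0},t)$ is the claim.
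\end{proof}

\begin{proposition}\label{prop:decide}
It is decidable whether some derivation from $q_0$ has value at least $t$.
\end{proposition}
\begin{proof}
The value of a regular derivation is computed by solving a linear system. So the positive instances can be enumerated, by Proposition~\ref{prop:regular}.

Let $R$ bound the absolute values of the payoff entries. For a derivation cut at depth $n$, let $u_n$ be the contribution of its leaves of depth less than $n$. Call this prefix \emph{viable} if $u_n+R\nu_n(1,\dots,1)\geq t$. The left-hand side is non-increasing in $n$ and converges to the value. Hence a derivation has value at least $t$ if and only if all its prefixes are viable. By K\"onig's lemma, an instance is negative if and only if there is a depth with no viable prefix. So the negative instances can be enumerated too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
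Apply Lemma~\ref{lm:grammar}. If a derivation of value $v$ satisfies a system, there is a rational vector $t'\leq v$ that satisfies the same system. Proposition~\ref{prop:regular} gives a regular derivation of value at least $t'$, which proves the first claim. The second follows from Proposition~\ref{prop:decide}.
\end{proof}

The use of Dickson's lemma is not constructive, and we obtain no complexity bound.

\subparagraph*{{\bf PCTL satisfiability}}
Satisfiability of $\AG\Theta$ by an MC of a given granularity is decidable~\cite{BBGR22}. For granularity $2$, the reduction used there lets us add a flat conjunct.

\begin{corollary}\label{cor:sat}
For $\Psi$ flat and non-strict and $\Theta$ a window formula, it is decidable whether an MC of granularity $2$ satisfies $\Psi\wedge\AG\Theta$. If one does, then a finite one does.
\end{corollary}
\begin{proof}
Take the states $(l,i)$, with $l$ a set of propositions and $i\in\{0,1\}$, and label $(l,i)$ by $l$. In every state, allow all Dirac actions and all two-sided dice. The strategies of this fair MDP induce exactly the unfoldings of MCs of granularity $2$. Apply Theorem~\ref{thm:fair} to each initial state.
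\end{proof}

\section{Undecidability}\label{sec:undec}

We reduce from the halting problem for two-counter Minsky machines, which is $\RE$-complete~\cite{Minsky67}. A machine has counters $c_1,c_2$, initially $0$, and starts at instruction $1$. Each instruction is of one of three kinds: ``increment $c_j$, go to $k'$''; ``if $c_j=0$ go to $k'$, else decrement $c_j$ and go to $k''$''; or ``halt''.

For a prime $p$, we write $v_p$ for the $p$-adic valuation. A rational is \emph{$p$-integral} if $p$ does not divide its reduced denominator. These rationals form a ring.

\subparagraph*{{\bf Emitters}}
Our gadgets are branches of an MDP along which a strategy follows a single path.

\begin{definition}
An \emph{emitter} of dimension $d$ is a finite directed multigraph with an initial state. Each edge has a label $(m,r)$, with a rational \emph{multiplier} $0<m<1$ and a \emph{reward} $r\in\Q^d$. States without outgoing edges are \emph{final}. A \emph{run} is a maximal path from the initial state. If its labels are $(m_1,r_1),(m_2,r_2),\dots$, its \emph{weight} before the $j$-th edge is $w_j=m_1\cdots m_{j-1}$ and its value is $\val=\sum_j w_jr_j$. A run is \emph{regular} if it is finite or ultimately periodic.
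\end{definition}

\begin{lemma}\label{lm:emitters}
From emitters $E_0,\dots,E_{k-1}$ of dimension $d$ and a target $t\in\Q^d$, one can compute an MDP and an $\varepsilon>0$ with the following properties.
\begin{enumerate}
\item Each strategy determines a tuple $(\rho_0,\dots,\rho_{k-1})$ of runs, and all tuples arise in this way. The tuples that arise from finite-memory strategies are exactly the tuples of regular runs.
\item Under each strategy a sink is reached almost surely, and for propositions $a_1,\dots,a_d$ that only label sinks,
\[\PP(\FF a_j)=\half+\varepsilon\Bigl(\sum_i\val(\rho_i)-t\Bigr)_j .\]
For further propositions $h_i$, we have $\PP(\FF h_i)>0$ if and only if $\rho_i$ is finite.
\item If all multipliers are products of $\frac12$ and $\frac13$, every action outside the sinks is a two-sided or three-sided die. If they are products of $\frac12$, $\frac13$ and $\frac23$, the MDP has granularity $3$.
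\end{enumerate}
\end{lemma}

The MDP selects an emitter at random. At each edge, it continues with probability $m$, and otherwise stops with a bias proportional to the reward. The details are in Appendix~\ref{app:undec}.

\subparagraph*{{\bf Simulating a Minsky machine}}
Let $g\in\{1,5005\}$ be a parameter; note that $5005=5\cdot7\cdot11\cdot13$. We build four emitters of dimension $1$. Each of their edges makes a \emph{move} $\delta\in\{-1,0,+1\}$, and has multiplier
\[m_\delta=g\cdot2^{-12(2+\delta)}\,3^{-12(2-\delta)}<1 .\]
The \emph{time} $\tau$ of a run is the number of edges taken so far, and its \emph{place} $\pi$ is the sum of their moves. Its weight is then
\[w(\tau,\pi)=g^\tau\,2^{-12(2\tau+\pi)}\,3^{-12(2\tau-\pi)} .\]

An edge is either silent, with reward $0$, or carries one of the seven \emph{messages}
\[\mathsf{home},\quad\mathsf{inc}_1,\ \mathsf{dec}_1,\ \mathsf{zero}_1,\quad\mathsf{inc}_2,\ \mathsf{dec}_2,\ \mathsf{zero}_2,\]
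which we identify with $1,\dots,7$. An edge with message $\mu$ has reward $6^{-\mu}$ in $E_0$ and reward $-6^{-\mu}$ in $E_1,E_2,E_3$. Taking it from time $\tau$ and place $\pi$ sends the \emph{signal} $(\tau,\pi,\mu)$. This signal contributes $\pm6^{-\mu}w(\tau,\pi)$ to the value.

The emitters $E_1,E_2,E_3$ are the \emph{markers}. Each has one working state, with a silent loop and a silent edge to a final state, both of move $0$. In addition:
\begin{itemize}
\item for $j=1,2$, the marker $E_j$ has loops with move and message $(+1,\mathsf{inc}_j)$, $(-1,\mathsf{dec}_j)$ and $(0,\mathsf{zero}_j)$;
\item the marker $E_3$ has a loop $(0,\mathsf{home})$.
\end{itemize}
The emitter $E_0$ is the \emph{shuttle}. It starts in state $1$, and has the following edges for each instruction $k$, written with their move and their message if there is one:
\begin{align*}
\text{increment of $c_j$:}\quad& k\xrightarrow{+1}k,\qquad k\xrightarrow{0,\ \mathsf{inc}_j}\mathsf{back}_{k'};\\
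\text{test of $c_j$:}\quad& k\xrightarrow{0,\ \mathsf{zero}_j}\mathsf{back}_{k'},\qquad k\xrightarrow{+1}k^+,\qquad k^+\xrightarrow{+1}k^+,\qquad k^+\xrightarrow{0,\ \mathsf{dec}_j}\mathsf{back}_{k''};\\
\text{halt:}\quad& k\xrightarrow{0}\mathsf{final};\\
\text{every $k$:}\quad& \mathsf{back}_k\xrightarrow{-1}\mathsf{back}_k,\qquad\mathsf{back}_k\xrightarrow{0,\ \mathsf{home}}k .
\end{align*}
Runs $\rho_0,\dots,\rho_3$ of these emitters are \emph{matched} if the signals of the shuttle are exactly the signals of the three markers. The values of matched runs sum to $0$.

\begin{proposition}\label{prop:simulation}
The machine halts if and only if there are matched finite runs.
\end{proposition}
\begin{proof}
Suppose that the machine halts. For each instruction on $c_j$ that it executes, let the shuttle walk to place $c_j$, send the appropriate message, walk back to place $0$ and send $\mathsf{home}$. The markers send the same messages at the same times, and take their silent loops otherwise. Then $E_j$ is always at place $c_j$ and $E_3$ at place $0$, so the runs are matched. All four end when the machine halts.

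Conversely, consider matched finite runs. Since $E_3$ never moves, the shuttle starts every instruction at place $0$. The place of $E_j$ is the number of earlier signals $\mathsf{inc}_j$ minus the number of earlier signals $\mathsf{dec}_j$, and these are also the signals of the shuttle. We show by induction that the shuttle follows the computation of the machine, with $E_j$ at place $c_j$. This is clear for increments. In a test, the shuttle sends $\mathsf{zero}_j$ only from place $0$ and $\mathsf{dec}_j$ only from a positive place. As $E_j$ must be at the same place, the correct branch is taken. A finite run of the shuttle ends with a halt instruction, so the machine halts.
\end{proof}

\subparagraph*{{\bf One equality tests all signals}}
The next lemma is the core of the reduction. For a non-zero rational $z$, put $\alpha(z)=-v_2(z)$ and $\beta(z)=-v_3(z)$. The extra terms $z_i$ will be needed for Theorem~\ref{thm:half}.

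\begin{lemma}[Cancellation]\label{lm:cancel}
Let $\rho_0,\dots,\rho_3$ be finite runs. For $0\leq i\leq3$, let $z_i$ be either $0$ or a rational with $\alpha(z_i)\equiv\beta(z_i)\equiv8+i\pmod{12}$. If $\sum_i(\val(\rho_i)+z_i)$ is $2$-integral and $3$-integral, then the runs are matched.
\end{lemma}
\begin{proof}
The contribution of a signal $(\tau,\pi,\mu)$ has
\[\alpha=12(2\tau+\pi)+\mu,\qquad\beta=12(2\tau-\pi)+\mu .\]
Both numbers are positive, since $|\pi|\leq\tau$, and together they determine the signal. Each edge increases $2\tau+\pi$ and $2\tau-\pi$ by at least $1$. Hence $\alpha$ and $\beta$ both increase strictly along the signals of one run.

Delete every signal sent by both the shuttle and a marker. This leaves the sum unchanged. Suppose that some signal remains, and call \emph{terms} the remaining contributions and the non-zero $z_i$. The largest value of $\alpha$ on a term is positive. It is attained at least twice, since otherwise the sum would not be $2$-integral.

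Two terms with the same $\alpha$ cannot come from the same run. They cannot come from two markers either, as these use disjoint sets of messages and $\alpha\equiv\mu\pmod{12}$. Neither can be a $z_i$, whose residue is shared by no other term. So the maximum is attained by a signal $s$ of the shuttle and a signal $s'$ of the marker that owns the message of $s$. By monotonicity, $s$ and $s'$ are the last remaining signals of their runs.

The same argument applies to $\beta$. Its maximum is attained by the last remaining signal of the shuttle, which is $s$, and by the last remaining signal of the marker that owns its message, which is $s'$. Thus $s$ and $s'$ agree on both $\alpha$ and $\beta$. They are the same signal and should have been deleted, a contradiction.
\end{proof}

\begin{theorem}\label{thm:HD}
The $\HD$ and $\FD$ synthesis problems are undecidable for the flat formula
\[\PP(\FF a)=\half\ \wedge\ \bigwedge_{i=0}^3\PP(\FF h_i)>0,\]
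even if every action outside the sinks is a two-sided or three-sided die.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lm:emitters} to $E_0,\dots,E_3$ with $g=1$ and $t=0$. The formula says that the four runs are finite and that their values sum to $0$. By Lemma~\ref{lm:cancel}, this means that they are finite and matched. Finite runs only need finite memory. We conclude by Proposition~\ref{prop:simulation}.
\end{proof}

\subparagraph*{{\bf Finite-memory strategies}}
The constraints $\PP(\FF h_i)>0$ only serve to make the runs finite. For finite-memory strategies, the equality can do this as well. As in Example~\ref{ex:digits}, the reason is that periodic runs cannot bring certain primes into the denominator.

\begin{lemma}\label{lm:periodic}
Let $p$ be a prime. If all rewards along a regular run are $p$-integral, and all its multipliers satisfy $v_p(m)>0$, then its value is $p$-integral.
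\end{lemma}
\begin{proof}
For a finite run this is clear. Otherwise the value is $u+u'/(1-m)$, where $u,u'$ are $p$-integral and $m$ is the product of the multipliers of a period. As $v_p(m)>0$, we have $v_p(1-m)=0$.
\end{proof}

For $n\geq2$, the \emph{absorber} $D_n$ is the following emitter, all of whose multipliers are $\lambda=n/(n+1)$. From its initial state it goes to a working state, with any integer reward of absolute value at most $n^2+1$. The working state has a loop for each reward in $\{0,\dots,n\}$, and an edge of reward $0$ to a final state.

\begin{lemma}\label{lm:absorber}
The value of a regular run of $D_n$ is $p$-integral for every prime $p$ dividing $n$. Every $x\in\Z[\frac1{n+1}]$ with $|x|\leq1$ is the value of a finite run.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lm:periodic}. For the second, let $x=y/(n+1)^k$ with $y\in\Z$ and $k\geq1$. Choose $d_k\in\{0,\dots,n\}$ with $d_kn^k\equiv y\pmod{n+1}$. Then $x-d_k\lambda^k\in(n+1)^{-(k-1)}\Z$. Repeating this gives $x=d_0+\sum_{j=1}^kd_j\lambda^j$ with $d_0\in\Z$. Finally, $|d_0|\leq1+n\lambda/(1-\lambda)=1+n^2$.
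\end{proof}

\begin{theorem}\label{thm:half}
The $\FD$ synthesis problem for the formula $\PP(\FF a)=\half$ is $\RE$-complete.
\end{theorem}
\begin{proof}
Let $(p_0,p_1,p_2,p_3)=(5,7,11,13)$, and set
\[g=5005,\qquad n=6^{12}g,\qquad\lambda=\frac n{n+1},\qquad t=\sum_{i=0}^3\frac1{p_i}.\]
We extend each $E_i$ to an emitter $E_i'$. Its former final state gets two loops, labelled $(\lambda,0)$ and $(1/p_i,0)$. It also gets edges to a new final state, labelled $(\half,\,c\cdot6^{-(8+i)})$ for each $c\in\{1,7,13,\dots,6p_i-5\}$. The \emph{main part} of a run is its part inside $E_i$. A finite run of $E_i'$ has the value of its main part plus a \emph{bonus}
\begin{equation}\label{eq:bonus}
z_i=c\cdot6^{-(8+i)}\,w(\tau,\pi)\,\lambda^k\,p_i^{-k'} .
\end{equation}
Here $(\tau,\pi)$ is the end of the main part, and $k,k'$ count the two loops. We have $\alpha(z_i)\equiv\beta(z_i)\equiv8+i\pmod{12}$. An infinite run has the value of its main part.

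By Lemma~\ref{lm:emitters}, it suffices to show that the machine halts if and only if $E_0',\dots,E_3'$ and $D_n$ have regular runs whose values sum to $t$.

Suppose that such runs exist, and fix $i$. The values of the four main parts are $p_i$-integral by Lemma~\ref{lm:periodic}, because $p_i$ divides $g$. The value of the absorber is $p_i$-integral by Lemma~\ref{lm:absorber}. By~\eqref{eq:bonus}, so is any bonus $z_j$ with $j\neq i$. But $t$ is not $p_i$-integral. Hence the run of $E_i'$ has a bonus, and is finite. This holds for each $i$. Now $t$ and the value of the absorber are $2$-integral and $3$-integral. So Lemma~\ref{lm:cancel} applies to the main parts and the bonuses, and the main parts are matched. By Proposition~\ref{prop:simulation}, the machine halts.

Conversely, suppose that the machine halts, and take matched finite runs as main parts. Their values sum to $0$. For each $i$, choose $k$ large enough to clear $2$ and $3$ from the denominator in~\eqref{eq:bonus}, and let $k'=\tau+k+1$. Then
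\[z_i=\frac{c\,y}{p_i(n+1)^k}\]
for an integer $y$ that is prime to $p_i$ and does not depend on $c$. The allowed values of $c$ cover all residues modulo $p_i$, so we can choose $c$ with $cy\equiv(n+1)^k\pmod{p_i}$. This gives $z_i-1/p_i\in\Z[\frac1{n+1}]$. Hence $x=t-\sum_iz_i$ lies in $\Z[\frac1{n+1}]$. Also $|x|\leq1$, since $0<t<1$ and $0<z_i<78\cdot6^{-8}$. By Lemma~\ref{lm:absorber}, the absorber has a finite run of value $x$.
\end{proof}

\begin{corollary}
The $\FD$ synthesis problem is undecidable for $\PP(\FF a)\geq\half\wedge\PP(\FF b)\geq\half$, and for $\PP(\FF a)=\PP(\FF b)$. No computable function of the MDP bounds the memory needed in the positive instances.
\end{corollary}
\begin{proof}
Label by $b$ the sinks that are not labelled by $a$. Then $\PP(\FF a)+\PP(\FF b)=1$, so both formulae amount to $\PP(\FF a)=\half$. A computable bound would allow an exhaustive search.
\end{proof}

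With more equalities, the probabilities $\frac12$, $\frac13$ and $\frac23$ are enough.

\begin{theorem}\label{thm:three}
For flat non-strict formulae, the $\FD$ synthesis problem on MDPs of granularity $N$ is decidable if $N\leq2$ and $\RE$-complete if $N\geq3$. Hardness holds for the formula $\bigwedge_{j=1}^5\PP(\FF a_j)=\half$.
\end{theorem}
\begin{proof}
For $N\leq2$ the MDP is fair, and Theorem~\ref{thm:fair} applies.

For $N\geq3$, take $g=1$ and work in dimension $5$, with coordinates numbered $0,\dots,4$. Put the rewards of $E_0,\dots,E_3$ in coordinate $4$. Give the final state of $E_i$ a loop $(\frac23,0)$, and an edge $(\half,e_i)$ to a new final state. For each $i\leq3$, add a copy of $D_2$ with its rewards in coordinate $i$. The target is $(\half,\half,\half,\half,0)$. Lemma~\ref{lm:emitters} gives an MDP of granularity $3$.

Suppose that regular runs sum to the target. The value of $D_2$ is $2$-integral and $\half$ is not, so each extended $E_i$ takes its last edge. The main parts are then finite, and they are matched by coordinate $4$ and Lemma~\ref{lm:cancel}. So the machine halts.

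Conversely, take matched finite runs. The run of $E_i$ ends with a weight $2^{-x}3^{-y}$, where $x\geq1$. After $x-1$ loops, its last edge contributes $1/(2\cdot3^{x+y-1})$ to coordinate $i$. The difference between $\half$ and this number is in $\Z[\frac13]\cap[0,1]$, so $D_2$ can supply it.
\end{proof}

Theorem~\ref{thm:HD} also carries over to satisfiability.

\begin{corollary}
It is undecidable whether an MC of granularity $3$ satisfies $\Psi\wedge\AG\Theta$, for $\Psi$ flat and $\Theta$ a window formula. The same holds for finite MCs.
\end{corollary}
\begin{proof}
Take the MDP and the formula of Theorem~\ref{thm:HD}, and add a proposition for each state. Let $\Psi$ be that formula together with the proposition of the initial state. Let $\Theta$ say that exactly one state proposition $s$ holds, that the other propositions agree with the label of $s$, and that the probabilities $\PP(\XX^1 s')$ are those of some action of $s$. In granularity $3$, a probability $\frac12$ or $\frac13$ cannot be split between several successors. So, until a sink is reached, every model unfolds to the MC of a deterministic strategy. Conversely, a finite-memory strategy that satisfies the formula gives a finite model.
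\end{proof}

\begin{remark}\label{rem:open}
Two cases of Table~\ref{tbl:results} are not settled. The first is $\HD$ synthesis for non-strict formulae on MDPs that are not fair. By Example~\ref{ex:digits}, on arbitrary MDPs it contains the target discounted-sum problem. The reduction of Theorem~\ref{thm:half} does not apply to it: with infinite memory, the absorber reaches every value in $[-1,1]$ by compactness, and the other emitters can stay silent forever. The second case is that of strict inequalities on fair MDPs, where we show that finite memory suffices but give no decision procedure.
\end{remark}

\appendix

\section{Proofs of Section~\ref{sec:fair}}\label{app:fair}

\begin{proof}[Proof of Lemma~\ref{lm:grammar}]
Let $B$ be the number of sides of the dice of $\M$. We proceed in three steps.

\emph{Step 1: removing the window formula.}
This step recasts the fixed point of~\cite{BBGR22} as an MDP. Let $\mathcal L\geq1$ bound the sum of the horizons along each branch of $\Theta$. A \emph{window strategy} at $s$ prescribes an action for every path of length less than $\mathcal L$ from $s$ that follows its earlier prescriptions. There are finitely many of them. By induction on $\Theta$, whether $\Theta$ holds after a history depends only on the window strategy played from there, and this can be evaluated.

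Build an MDP whose states are the pairs $(s,\partial)$, where $\partial$ is a window strategy at $s$ that satisfies $\Theta$. An action of $(s,\partial)$ selects, for each successor $s'$ of the first action of $\partial$, a state $(s',\partial')$ such that $\partial'$ agrees with $\partial$ on the $\mathcal L-1$ levels that they share. Probabilities and labels are inherited from $\M$. Repeatedly delete the states with no action, and the actions that lead to a deleted state. The resulting MDP is fair.

A strategy of $\M$ that satisfies $\AG\Theta$ lifts to this MDP, by annotating each history with the window strategy played from it. None of these annotated states is ever deleted. Conversely, a strategy of this MDP projects to a strategy of $\M$ that carries out the announced window strategies, and thus satisfies $\AG\Theta$. Both translations preserve the induced labelled MC, and projection preserves finite memory. We try each remaining state above the initial state of $\M$, and may now forget $\Theta$.

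\emph{Step 2: from $\Psi$ to payoffs.}
Evaluate the propositions outside $\PP$ in the initial state, and write $\Psi$ as a disjunction of systems of linear inequalities. We treat each system separately. Since $\Psi$ is flat, each path formula can be monitored by a deterministic finite automaton with a verdict bit that changes at most once. For $\XX$ and $\UU$, the bit becomes $1$ when the formula is fulfilled. For $\WW$, it becomes $0$ when the formula is violated. The limit of the bit is the truth value of the formula.

The product with these automata is fair and has the same strategies. Let $f(s)\in\Z^d$ list the left-hand sides of the $d$ inequalities, evaluated on the bits of the product state $s$. Then $f$ is eventually constant on every path, and the system reads $\mathbb E[f_\infty]_j\succcurlyeq_j t_j$.

\emph{Step 3: the grammar.}
Let $Z$ be the set of states that lie in an end component containing a die. For $z\in Z$, let $W_z$ be the set of values of the memoryless strategies from $z$, and $P_z$ its convex hull. The symbols of the grammar are the states, together with auxiliary symbols. The start symbol is the initial state.

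For $z\in Z$, choose $k\geq1$ with $B^k\geq|W_z|$, and put $\eta=B^{-k}$. For each $v\in W_z$, allow $z$ to expand to a complete tree of depth $k$, in which one node at depth $k$ is a leaf of payoff $v$ and the others have symbol $z$. This is written with ordinary rules by using auxiliary symbols. The values of the derivations from $z$ lie in $P_z$, and every $x\in P_z$ is obtained. Indeed, in a convex decomposition of $x$ some $v\in W_z$ has coefficient at least $\eta$. So $x=\eta v+(1-\eta)x'$ with $x'\in P_z$, and we continue with $x'$ at all the new nodes of symbol $z$.

For $s\notin Z$, and each $s'$ reachable from $s$ by zero or more Dirac actions, give $s$ the following rules:
\begin{enumerate}
\item if $s'\in Z$, a copy of each rule of $s'$;
\item if $s'\notin Z$, the rule $s\to(s_1,\dots,s_B)$ for each die of $s'$ with successors $s_1,\dots,s_B$;
\item if $s'\notin Z$ lies on a cycle of Dirac actions, the rule $s\to f(s')$.
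\end{enumerate}
Every symbol has at least one rule.

\emph{The grammar is stopping.}
A derivation without leaves can only use rules of type 2. For each symbol that occurs in it, fix one of the rules used at that symbol, and take a bottom strongly connected component of the resulting graph. Adding the Dirac paths and the dice behind these rules gives an end component. It contains a die at a state outside $Z$, which is impossible.

\emph{From strategies to derivations.}
Given a strategy and a history, follow the strategy along Dirac actions. If it meets a state $z\in Z$, its value from there lies in $P_z$ by Lemma~\ref{lm:hull}, and we use a derivation with this value. If it rolls a die before meeting $Z$, we use the rule of type 2 and continue from the $B$ extended histories. Otherwise it follows Dirac actions forever, and we use the rule of type 3 for a state that it visits infinitely often. Stopping this construction at depth $n$ shows that the values of the strategy and of the derivation differ by $O(\nu_n)$. Hence they are equal.

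\emph{From regular derivations to finite-memory strategies.}
The strategy remembers the current subtree. It implements a rule of type 2 by a fixed Dirac path followed by the die, and a rule of type 3 by a fixed Dirac lasso. For a rule of type 1, it follows a fixed Dirac path to the corresponding state of $Z$.

It remains to implement a regular derivation from a state $z\in Z$. Its value is a rational point of $P_z$, so it equals $\sum_{v\in W_z}\theta_vv$ for a rational distribution $\theta$. The strategy stays in an end component that contains $z$ and a die, and returns to this die repeatedly. The rolls are independent and uniform, so by rejection sampling it can draw $v$ according to $\theta$ with finite memory. It then returns to $z$ almost surely, and plays a memoryless strategy of value $v$. Since $f_\infty$ does not depend on finite prefixes, this gives the required value.

The whole strategy has finite memory, and the same $O(\nu_n)$ estimate shows that it has the value of the derivation.
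\end{proof}

\section{Complements of Section~\ref{sec:undec}}\label{app:undec}

\begin{proof}[Proof of Lemma~\ref{lm:emitters}]
For a rational vector $u\in[-\half,\half]^d$, let $\mathsf{Exit}(u)$ be a gadget without choices that ends almost surely in a sink, and in which this sink is labelled $a_j$ with probability $\half+u_j$. It can be built from fair coins: write the product distribution on labels over a common denominator, toss enough coins, and start again on the surplus outcomes. Here and below we duplicate states without choices when needed, so that the outcomes of each toss are distinct states.

Choose a rational $\eta>0$ such that all entries of $\eta t$, and of $\eta r/(1-m)$ for every edge label $(m,r)$, lie in $[-\half,\half]$. The states of the emitters are states of the MDP, and their edges are its actions. An edge labelled $(m,r)$ leads to its endpoint with probability $m$, and to $\mathsf{Exit}(\eta r/(1-m))$ otherwise. A final state of $E_i$ is labelled $h_i$ and behaves as the first state of $\mathsf{Exit}(0)$.

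The MDP starts by tossing coins to select one of $K$ equally likely outcomes, where $K>k$ is a power of two. One outcome starts each emitter, one leads to $\mathsf{Exit}(-\eta t)$, and the others lead to $\mathsf{Exit}(0)$.

Under a given strategy, the histories of positive probability that end in a state of $E_i$ form a chain under the prefix order. They describe one run $\rho_i$, and these runs can be chosen independently. If the strategy has finite memory, the pair of state and memory evolves deterministically along the chain, so $\rho_i$ is regular. Conversely, regular runs can be played with finite memory. This proves the first claim.

The weights along an infinite run tend to $0$, so an exit is entered almost surely. The exit of the $n$-th edge of $\rho_i$ is entered with probability $w_n(1-m_n)/K$. It therefore adds $\eta w_nr_n/K$ to the vector $(\PP(\FF a_j)-\half)_j$. Summing over all exits gives the second claim, with $\varepsilon=\eta/K$.

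For the third claim, replace each edge by a sequence of tosses, one for each factor of its multiplier. A factor $\frac12$ or $\frac13$ is a die that continues on exactly one outcome. A factor $\frac23$ is a single transition of probability $\frac23$. All other outcomes enter the exit of that edge. There is still a unique path to the endpoint of the edge, so the argument above is unchanged.
\end{proof}

\end{document}
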